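\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Ht}{\widetilde H^s_X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Fractional Calder\'on problem for sums of squares]{The fractional Calder\'on problem for sums of squares of smooth vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article treats the recovery of a bounded potential $q$ from the exterior Dirichlet to Neumann map of $L^s+q$, where $0<s<1$ and $L$ is a sum of squares of smooth vector fields. The standard approach needs the antilocality of $L^s$, which is available for elliptic operators and for analytic H\"ormander operators, but not for general smooth ones. We avoid it and prove that measurements in an arbitrary open set $W$ determine $q$ exactly on the set of points that can be joined to $W$ by a horizontal curve. In particular, global uniqueness holds for every complete family of smooth H\"ormander vector fields. We also obtain a pointwise reconstruction formula and a logarithmic stability estimate with an explicit exponent.
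\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{fractional Calder\'on problem} asks for the potential $q$ in the equation $((-\Delta)^s+q)u=0$ in $\Omega\subset\R^n$, given the Dirichlet to Neumann (DN) map on a part of the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Uniqueness was proved by Ghosh, Salo and Uhlmann \cite{GSU20}. Their argument is driven by \emph{antilocality}: if $u$ and $(-\Delta)^su$ vanish on the same nonempty open set, then $u\equiv0$. By duality, the solutions generated from any exterior open set are dense in $L^2(\Omega)$, and this Runge property identifies $q$.

The scheme was carried over to powers of elliptic operators with variable coefficients in \cite{GLX17}. Refinements of it give reconstruction procedures \cite{GRSU20,HL19} and logarithmic stability \cite{RS20}, which cannot be improved to H\"older stability \cite{RS18}. On closed Riemannian manifolds one can even recover the metric \cite{FGKU25,FKU26}. In all of these works the operator under the fractional power is elliptic, and a unique continuation theorem based on this ellipticity is essential. Here we study what remains true without ellipticity.

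\subsection{Fractional powers of sums of squares}

Let $X_1,\dots,X_m$ be real $C^\infty$ vector fields on $\R^n$, $n\geq1$, and put
\[
 L=\sum_{j=1}^mX_j^*X_j,\qquad p(x,\xi)=\sum_{j=1}^m(X_j(x)\cdot\xi)^2 .
\]
We realize $L$ on $L^2(\R^n)$ as the Friedrichs extension and define $L^s$, $0<s<1$, by the spectral theorem. Our only standing assumption is that the family is \emph{complete}, by which we mean that there is $\rho\in C^1(\R^n)$ with
\begin{equation}\label{eq:complete}
 p(x,\nabla\rho(x))\leq1\quad\text{in }\R^n,\qquad \rho(x)\to\infty\quad\text{as }|x|\to\infty .
\end{equation}
This only restricts the behaviour at infinity. It holds if the $X_j$ grow at most linearly (take a small multiple of $\log(1+|x|^2)$), and for the generators of any Carnot group (take a small multiple of a homogeneous norm that is smooth away from the origin, and modify it near the origin).

For an open set $\Omega\subset\R^n$ and a real potential $q\in L^\infty(\Omega)$ we consider
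\begin{equation}\label{eq:problem}
 \begin{split}
  L^su+qu&=0\quad\text{in }\Omega,\\
  u&=f\quad\text{in }\Omega_e,
 \end{split}
\end{equation}
and the DN map $\Lambda_qf=L^su|_{\Omega_e}$. The most important case is that of \emph{H\"ormander's condition}, which says that the $X_j$ and their iterated Lie brackets span $\R^n$ at every point \cite{Hor67}.

\subsubsection{Analytic vector fields}

Burq and Zuily \cite{BZ23} proved antilocality of $L^s$ for real analytic H\"ormander vector fields, which opens the way for the method of \cite{GSU20}. For the sub-Laplacian of the Heisenberg group, Dairbekov \cite{Dai26} recently derived antilocality from the analyticity of the heat flow and deduced that the DN map determines $q$. These are the results closest to ours.

\subsubsection{Smooth vector fields}

Analyticity is not a matter of convenience in these arguments. Bahouri \cite{Bah86} showed that, for a large class of H\"ormander operators, adding a smooth zeroth order term can destroy unique continuation from open sets (see also \cite[Section~1.3.1]{LL22}). Hence the Carleman estimates behind the elliptic theory have no counterpart, and for this reason antilocality for smooth vector fields was left open in \cite{BZ23}. We are not aware of a uniqueness theorem for \eqref{eq:problem} that covers, for instance, the contact structures
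\[
 X_1=\partial_1,\qquad X_2=\partial_2+b(x)\partial_3\qquad\text{on }\R^3,
\]
where $b$ is an arbitrary smooth function of at most linear growth with $\partial_1b>0$.

\subsection{The inverse problem and main results}

We call $q$ \emph{admissible} if \eqref{eq:problem} is well-posed, and write $\kappa(q)$ for the norm of the associated Green operator (see Section~\ref{sec:forward}). If H\"ormander's condition holds and $\Omega$ is bounded, this is the usual requirement that zero is not a Dirichlet eigenvalue. A \emph{measurement set} is any nonempty open set $W\subset\Omega_e$.

\begin{question}\label{q:unique}
Let the vector fields be known, but merely smooth. Which part of $q$ is determined by the data $C_c^\infty(W)\ni f\mapsto\Lambda_qf|_W$?
\end{question}

An absolutely continuous curve $x\colon[0,1]\to\R^n$ is \emph{horizontal} if
\begin{equation}\label{eq:horizontal}
 \dot x(t)=\sum_{j=1}^mu_j(t)X_j(x(t))\quad\text{for some }u\in L^2([0,1];\R^m).
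\end{equation}
Let $\Orb(W)$ be the set of initial points of horizontal curves that end in $W$. This set is open and contains $W$. Under H\"ormander's condition it equals $\R^n$, by the Chow--Rashevskii theorem \cite[Chapter~3]{ABB20}. Our first result answers Question~\ref{q:unique} completely.

\begin{theorem}[Global uniqueness]\label{thm:unique}
Let $0<s<1$ and let $X_1,\dots,X_m$ be a complete family of smooth vector fields. Let $\Omega\subset\R^n$ be open, $W\subset\Omega_e$ a measurement set and $q_1,q_2\in L^\infty(\Omega)$ admissible. Then the following are equivalent:
\begin{enumerate}[(i)]
 \item\label{it:data} $\Lambda_{q_1}f|_W=\Lambda_{q_2}f|_W$ for all $f\in C_c^\infty(W)$,
 \item\label{it:pot} $q_1=q_2$ a.e. in $\Omega\cap\Orb(W)$.
\end{enumerate}
In particular, under H\"ormander's condition \ref{it:data} implies $q_1=q_2$ a.e. in $\Omega$.
\end{theorem}

\begin{remark}
No bracket condition is assumed, and $L$ need not be hypoelliptic. For example, $X_1=\partial_1$ and $X_2=b(x_1)\partial_2$ with $0\neq b\in C_c^\infty(\R)$ give $\Orb(W)=\R^2$. For the single field $X_1=\partial_1$ one has $\Orb(W)=W+\R e_1$.
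\end{remark}

The implication from \ref{it:data} to \ref{it:pot} comes from a formula that is affine in the data. It detects the domain as well.

\begin{theorem}[Interior reconstruction formula]\label{thm:recon}
Let $s$ and $X_1,\dots,X_m$ be as in Theorem~\ref{thm:unique}, let $W\subset\R^n$ be open and $z\in\Orb(W)\setminus\overline W$. For small $h>0$ there are $f_h\in C_c^\infty(W)$ and numbers $e_h\geq0$, depending only on $s$, the vector fields, $W$ and $z$, with the following property. For every open set $\Omega$ with $W\subset\Omega_e$ and every admissible $q\in L^\infty(\Omega)$,
\[
 \lim_{h\to0}\big(\langle\Lambda_qf_h,f_h\rangle-e_h\big)=
 \begin{cases}
  q(z)&\text{if $z\in\Omega$ is a Lebesgue point of $q$},\\
  +\infty&\text{if }z\notin\overline\Omega .
 \end{cases}
\]
\end{theorem}

Since the stability proof in \cite{RS20} is a quantitative form of antilocality, a second problem arises.

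\begin{question}\label{q:stable}
Does the degeneracy of $L$ make the inverse problem worse than logarithmically ill-posed?
\end{question}

It does not. Below, $\|\cdot\|_W$ is the natural operator norm of the partial DN map, defined in \eqref{eq:DNnorm}.

\begin{theorem}[Logarithmic stability]\label{thm:stable}
In the setting of Theorem~\ref{thm:unique}, let $0<\alpha\leq1$ and assume that $\|q_j\|_{C^{0,\alpha}(\overline\Omega)}\leq M$ and $\kappa(q_j)\leq M$ for $j=1,2$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
 \item\label{it:compact} $q_1-q_2$ is supported in a given compact set $Z\subset\Omega\cap\Orb(W)$, and $\beta=\alpha$,
 \item\label{it:lip} $\Omega$ is a bounded Lipschitz domain with $\overline\Omega\subset\Orb(W)$, and $0<\beta<\alpha$.
\end{enumerate}
Then
\[
 \|q_1-q_2\|_{L^\infty(\Omega)}\leq C\Big[\log\big(2+\|\Lambda_{q_1}-\Lambda_{q_2}\|_W^{-1}\big)\Big]^{-\beta},
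\]
where $C$ depends on the potentials only through $\alpha$, $M$ and, in case \ref{it:compact}, $Z$.
\end{theorem}

We neither use nor prove antilocality or the Runge property. Instead of approximating all functions in $\Omega$, we approximate one wave packet at each point. This takes three steps.
\begin{enumerate}[(1)]
 \item From every point of $\Orb(W)\setminus W$ there starts a bicharacteristic of $p$ that reaches $W$ and on which $p=1$. Along it $L$ is microlocally elliptic, however degenerate it is elsewhere.
 \item A wave packet on this bicharacteristic is therefore obtained, up to a negligible error, by letting a function supported in $W$ evolve under the half-wave group for some time $T$.
 \item This evolution over a long time can be synthesized, at exponential cost, from evolutions over times so short that no wave leaves $W$, followed by one application of $L^s$.
\end{enumerate}

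Several ingredients are borrowed. Step (1) is a version of the density theorem for normal geodesics of Rifford and Tr\'elat \cite{RT05} and Agrachev \cite{Agr09}. Subelliptic waves concentrated on normal geodesics were used by Letrouit \cite{Let23}, and geometrical optics was applied to the fractional Helmholtz equation at high frequency in \cite{CdHS24}. Passing from fractional data to a wave equation is an idea found in \cite{FGKU25,Rul23,BZ23}. In step (3) we use the Bessel kernel of the extension problem \cite{CS07,ST10} at imaginary heights, as in \cite{KST15}, together with a Carleman formula from complex analysis \cite{Aiz93}. Reading off a point value by splitting the energy of a solution around a concentrating sequence follows the exterior determination results in \cite{CRZ22} and \cite[Theorem~4.1]{Zim23}. There the sequence concentrates in $W$, whereas ours concentrates in $\Omega$.

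We point out two limitations. The operator $L$ is assumed to be known. Moreover, we prescribe and observe in the same set $W$, so our results apply to two measurement sets only if they intersect. The results in \cite{GSU20,Dai26} allow disjoint sets, and we do not decide that case for general smooth vector fields.

\section{Preliminaries}\label{sec:prelim}

From now on $0<s<1$ and the complete family $X_1,\dots,X_m$ are fixed. Potentials are real, while other functions may be complex. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^n)$, and also use $\|\cdot\|$ for the operator norm on this space. A quantity is $O(h^\infty)$ if it is $O(h^k)$ as $h\to0$ for every $k$. For functions and operators this refers to $\|\cdot\|$ unless another norm is specified.

\subsection{Sobolev spaces and finite speed of propagation}

Let $H^1_X$ be the closure of $C_c^\infty(\R^n)$ in the norm $(\|u\|^2+\sum_j\|X_ju\|^2)^{1/2}$. Then $L$ is the self-adjoint operator of the form $\sum_j\langle X_ju,X_jv\rangle$ on $H^1_X$. Its domain consists of those $u\in H^1_X$ for which the distribution $\sum_jX_j^*X_ju$ lies in $L^2(\R^n)$. Consistently with this, we set
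\[
 H^t_X=\operatorname{Dom}(L^{t/2}),\qquad \|u\|_{H^t_X}=\|(1+L)^{t/2}u\|,\qquad 0\leq t\leq2 .
\]
For open $D\subset\R^n$, let $\Ht(D)$ be the closure of $C_c^\infty(D)$ in $H^s_X$. We need two standard facts.
\begin{enumerate}[label=(F\arabic*)]
 \item\label{F1} If $\eta$ is smooth and constant outside a compact set, then multiplication by $\eta$ is bounded on $H^1_X$ and on $H^2_X$. This follows from the product rule and
 \[
  L(\eta u)=\eta Lu-2\sum_j(X_j\eta)X_ju+(L\eta)u .
 \]
 \item\label{F2} (Friedrichs' lemma \cite{Fri44}.) If $u\in L^2(\R^n)$ has compact support and all distributions $X_ju$ lie in $L^2(\R^n)$, then $u\in H^1_X$ and its standard mollifications converge to $u$ in $H^1_X$. In particular, $u\in\Ht(D)$ whenever $\supp u\subset D$.
\end{enumerate}

We include the short proof of the following well-known property.

\begin{lemma}[Finite speed of propagation]\label{lem:speed}
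Let $D\subset\R^n$ be open and $S\subset D$ compact. There are $r>0$ and a compact set $S'\subset D$ such that
\[
 \supp\big(\cos(t\sqrt L)g\big)\subset S'
\]
for all $|t|\leq r$ and all $g\in H^2_X$ supported in $S$.
\end{lemma}

\begin{proof}
Take a real $\psi\in C_c^\infty(D)$ with $\psi=1$ near $S$, and put $S'=\supp\psi$. Choose $r>0$ so small that $\phi=r(1-\psi)$ satisfies $p(x,\nabla\phi)\leq1$. For $w(t)=\cos(t\sqrt L)g$ and $\lambda>0$ let
\[
 e(t)=\int e^{2\lambda\phi}\Big(|\partial_tw|^2+\sum_j|X_jw|^2\Big)dx .
\]
Testing $\partial_t^2w+Lw=0$ with $e^{2\lambda\phi}\partial_tw\in H^1_X$ gives
\[
 |e'(t)|=4\lambda\Big|\re\sum_j\int e^{2\lambda\phi}(X_j\phi)(X_jw)\overline{\partial_tw}\,dx\Big|\leq2\lambda e(t).
\]
Since $e(0)=\sum_j\|X_jg\|^2$ and $\phi=r$ outside $S'$, we obtain
\[
 \int_{\R^n\setminus S'}|\partial_tw|^2dx\leq e^{2\lambda(|t|-r)}\sum_j\|X_jg\|^2 .
\]
Let $\lambda\to\infty$ for $|t|<r$, and use that $w(0)=0$ outside $S'$.
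\end{proof}

\subsection{Bessel functions}

The formulas in this subsection are classical, see \cite[Chapters III and VII]{Wat44}. All powers are principal branches. For $\nu>-1$ let $j_\nu(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x)$, which extends to an even entire function. Poisson's integral and the three term recurrence give
\begin{align}
 j_\nu(x)&=C_\nu\int_{-1}^1\cos(tx)(1-t^2)^{\nu-1/2}\,dt,\qquad \nu>-1/2,\label{eq:poisson}\\
 j_{-s}(x)&=j_{1-s}(x)-\frac{x^2}{4(1-s)(2-s)}\,j_{2-s}(x).\label{eq:recurrence}
\end{align}
With $K_s$ the modified Bessel function of the second kind, put
\[
 \theta(w)=w^sK_s(w),\qquad w\in\C\setminus(-\infty,0].
\]
The identity $K_s=\frac{\pi}{2\sin\pi s}(I_{-s}-I_s)$ reads
\begin{equation}\label{eq:split}
 \theta(w)=2^{s-1}\Gamma(s)\,j_{-s}(iw)+2^{-s-1}\Gamma(-s)\,w^{2s}j_s(iw).
\end{equation}
In particular, $\theta$ extends continuously to $w=0$. By the asymptotics of $K_s$,
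\begin{equation}\label{eq:asymp}
 \theta(w)=w^{s-1/2}e^{-w}\Theta(w),\qquad \Theta(w)\to\sqrt{\pi/2}\quad\text{as }|w|\to\infty,
\end{equation}
where $\Theta$ is holomorphic and the convergence is uniform in $|\arg w|<\pi$. Hence
\begin{equation}\label{eq:thetabound}
 |\theta(w)|\leq C(1+|w|)e^{-\re w}.
\end{equation}

\subsection{Semiclassical operators}

For $0<h\leq1$ we set $P=h^2L$ and
\[
 \Op_h(c)u(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}c(x,h\xi)\widehat u(\xi)\,d\xi .
\]
As a differential operator, $P=\Op_h(p+hp_1)$ with $p_1$ linear in $\xi$. We write $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$ for the Hamiltonian vector field of $p$, $\Phi_t$ for its local flow, and $\pi(x,\xi)=x$.

Let $c\in C_c^\infty(\R^{2n})$. Then $\Op_h(c)$ maps $L^2(\R^n)$ to smooth functions supported in $\pi(\supp c)$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
 P\Op_h(c)=\Op_h\big(pc+h(p_1c-i\partial_\xi p\cdot\partial_xc)+h^2Lc\big),
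\end{equation}
where $L$ acts on $c$ in the variable $x$. We use the following results from \cite[Chapter~4 and Theorem~13.13]{Zwo12}. The bounds are uniform when $c$ ranges over a bounded subset of $C_c^\infty(\R^{2n})$.
\begin{enumerate}[label=(S\arabic*)]
 \item\label{S1} One has $\|\Op_h(c)\|\leq\sup|c|+O(h)$.
 \item\label{S2} Let $b$ belong to $C_c^\infty(\R^{2n})$, or be a polynomial in $\xi$ with coefficients in $C_c^\infty(\R^n)$. Then for every $k\in\N$,
 \[
  \Op_h(c)\Op_h(b)=\sum_{|\mu|<k}\frac{(-ih)^{|\mu|}}{\mu!}\Op_h(\partial_\xi^\mu c\,\partial_x^\mu b)+O(h^k).
 \]
\end{enumerate}

\section{Well-posedness and the DN map}\label{sec:forward}

We first give the weak formulation of \eqref{eq:problem}, and then record two identities for the DN map.

\subsection{The exterior value problem}

For $q\in L^\infty(\Omega)$ consider the Hermitian form
\[
 B_q(u,v)=\langle L^{s/2}u,L^{s/2}v\rangle+\int_\Omega qu\overline v\,dx,\qquad u,v\in H^s_X .
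\]
The potential $q$ is \emph{admissible} if $v\mapsto B_q(v,\cdot)$ is an isomorphism from $\Ht(\Omega)$ onto its antidual. In this case $\kappa(q)$ denotes the norm of the inverse. A \emph{solution} of \eqref{eq:problem} with $f\in H^s_X$ is a function $u\in f+\Ht(\Omega)$ such that $B_q(u,\varphi)=0$ for all $\varphi\in\Ht(\Omega)$.

\begin{lemma}[Well-posedness]\label{lem:wellposed}
Let $\Omega\subset\R^n$ be open and $q\in L^\infty(\Omega)$.
\begin{enumerate}[(i)]
 \item\label{it:wp1} If $q$ is admissible, then \eqref{eq:problem} has a unique solution $u_f$ for every $f\in H^s_X$, and $f\mapsto u_f$ is bounded and linear.
 \item\label{it:wp2} If $q$ has a positive lower bound, then it is admissible.
 \item\label{it:wp3} If $\Omega$ is bounded and H\"ormander's condition holds, then $q$ is admissible if and only if $u=0$ is the only solution with $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
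For \ref{it:wp1}, solve $B_q(v,\cdot)=-B_q(f,\cdot)$ in $\Ht(\Omega)$ and put $u_f=f+v$. Part \ref{it:wp2} follows from the Lax--Milgram theorem.

For \ref{it:wp3}, take $\eta\in C_c^\infty(\R^n)$ equal to one on $\Omega$. By the subelliptic estimate \cite{Hor67}, multiplication by $\eta$ maps $H^1_X$ boundedly into a Euclidean Sobolev space of positive order. Thus $\eta(1+L)^{-1/2}$ is compact. Then $\eta(1+L)^{-s/2}\mathbf 1_{[0,R]}(L)$ is compact for every $R$, and so is its norm limit $\eta(1+L)^{-s/2}$. Hence $\Ht(\Omega)$ embeds compactly into $L^2(\Omega)$, and the claim follows from \ref{it:wp2} and the Fredholm alternative.
\end{proof}

\subsection{The DN map}

For admissible $q$ and a measurement set $W$ we define
\[
 \langle\Lambda_qf,g\rangle=B_q(u_f,g),\qquad f,g\in\Ht(W),
\]
and
\begin{equation}\label{eq:DNnorm}
 \|\Lambda_{q_1}-\Lambda_{q_2}\|_W=\sup_{0\neq f,g\in C_c^\infty(W)}\frac{|\langle(\Lambda_{q_1}-\Lambda_{q_2})f,g\rangle|}{\|f\|_{H^s_X}\|g\|_{H^s_X}} .
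\end{equation}

\begin{lemma}[Energy splitting and Alessandrini identity]\label{lem:energy}
Let $q,q_1,q_2$ be admissible and $f\in C_c^\infty(W)$.
\begin{enumerate}[(i)]
 \item\label{it:en1} Let $a\in\Ht(\Omega)$, and let $\mathcal R$ be the norm of $B_q(a+f,\cdot)$ as a functional on $\Ht(\Omega)$. Then $\|u_f-f-a\|_{H^s_X}\leq\kappa(q)\mathcal R$ and
 \[
  \Big|\langle\Lambda_qf,f\rangle-B_0(a+f,a+f)-\int_\Omega q|a|^2dx\Big|\leq\kappa(q)\mathcal R^2 .
 \]
 \item\label{it:en2} If $u_j$ solves \eqref{eq:problem} with potential $q_j$, then
 \[
  \langle(\Lambda_{q_1}-\Lambda_{q_2})f,f\rangle=\int_\Omega(q_1-q_2)u_1\overline{u_2}\,dx .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:en1}: The function $w=u_f-f-a\in\Ht(\Omega)$ satisfies $B_q(w,\cdot)=-B_q(a+f,\cdot)$ on $\Ht(\Omega)$. Therefore $\|w\|_{H^s_X}\leq\kappa(q)\mathcal R$ and $|B_q(w,w)|\leq\kappa(q)\mathcal R^2$. Since $B_q(u_f,\cdot)$ vanishes on $\Ht(\Omega)$,
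\[
 B_q(a+f,a+f)=B_q(u_f,u_f)+B_q(w,w)=\langle\Lambda_qf,f\rangle+B_q(w,w).
\]
It remains to note that $f=0$ in $\Omega$.

\ref{it:en2}: The functions $u_1$, $u_2$ and $f$ differ by elements of $\Ht(\Omega)$, and the forms are Hermitian. Hence $\langle\Lambda_{q_j}f,f\rangle=B_{q_j}(u_1,u_2)$ for $j=1,2$. Now subtract.
\end{proof}

\section{Inverse problem}

Section~\ref{sec:conc} contains the main construction, which involves neither $\Omega$ nor $q$. We deduce the reconstruction formula and uniqueness from it in Section~\ref{sec:unique}, and stability in Section~\ref{sec:stable}. In Section~\ref{sec:nonunique} we show that nothing is visible outside $\Orb(W)$.

\subsection{Concentrating solutions}\label{sec:conc}

The following result takes the place of the Runge approximation.

\begin{theorem}[Concentrating approximate solutions]\label{thm:conc}
Let $W\subset\R^n$ be open, $Z\subset\Orb(W)\setminus W$ compact and $0<\gamma<1$. There are $C,h_0>0$ such that for all $z\in Z$ and $0<h\leq h_0$ one can find $a\in C_c^\infty(B_{h^\gamma}(z))$ and $f\in C_c^\infty(W)$ with the following properties:
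\begin{enumerate}[(i)]
 \item\label{it:c1} $\|a\|=1$ and $|a(x)|\leq Ch^{-n/2}(1+|x-z|/h)^{-n-1}$,
 \item\label{it:c2} $\|(1+L)^{-s/2}a\|\leq Ch^s$ and $C^{-1}h^{-s}\leq\|L^{s/2}a\|\leq\|a\|_{H^s_X}\leq Ch^{-s}$,
 \item\label{it:c3} $|B_0(a+f,\varphi)|\leq Ch\|\varphi\|_{H^s_X}$ for all $\varphi\in H^s_X$ that vanish a.e. in $W$,
 \item\label{it:c4} $\|f\|_{H^s_X}\leq e^{C/h}$.
\end{enumerate}
\end{theorem}

We prepare the proof with four lemmas.

\subsubsection{Rays to the measurement set}

A shortest horizontal curve between two given points need not lift to a bicharacteristic with $p\neq0$. This difficulty disappears when one endpoint is free to move in an open set.

\begin{lemma}[Existence of rays]\label{lem:rays}
For every $x_0\in\Orb(W)\setminus W$ there are $\xi_0\in\R^n$ and $t_0>0$ such that $p(x_0,\xi_0)=1$, the trajectory $\Phi_t(x_0,\xi_0)$ exists for $0\leq t\leq t_0$, and $\pi\Phi_{t_0}(x_0,\xi_0)\in W$.
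\end{lemma}

\begin{proof}
For $u\in L^2([0,1];\R^m)$ let $x_u$ solve \eqref{eq:horizontal} with $x_u(0)=x_0$. By \eqref{eq:complete} we have $|\frac{d}{dt}\rho(x_u(t))|\leq|u(t)|$. Hence $x_u$ exists on $[0,1]$, and for $u$ in a bounded set these curves stay in a compact set and are bounded in $H^1([0,1];\R^n)$. By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{eq:horizontal}, weak convergence $u^k\rightharpoonup u$ implies $x_{u^k}\to x_u$ uniformly.

Some $x_u$ ends in $W$. We can therefore choose a real $\phi\in C_c^\infty(W)$ such that
\[
 J(u)=\frac14\int_0^1|u|^2dt-\phi(x_u(1))
\]
takes a negative value. The functional $J$ is coercive and weakly lower semicontinuous, so it has a minimizer $u$. Write $x=x_u$. Since $J(u)<0$, we have $x(1)\in W$.

The derivative $y$ of $x_u$ in a direction $v\in L^2([0,1];\R^m)$ solves
\[
 \dot y=\sum_ju_jDX_j(x)y+\sum_jv_jX_j(x),\qquad y(0)=0 .
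\]
Let $\xi$ solve $\dot\xi=-\sum_ju_jDX_j(x)^{T}\xi$ with $\xi(1)=\nabla\phi(x(1))$. Then $\frac d{dt}(\xi\cdot y)=\sum_jv_jX_j(x)\cdot\xi$, and so
\[
 0=J'(u)v=\sum_j\int_0^1v_j\Big(\frac{u_j}2-X_j(x)\cdot\xi\Big)dt
\]
for all $v$. Thus $u_j=2X_j(x)\cdot\xi$, and the equations for $x$ and $\xi$ become $\dot x=\partial_\xi p$ and $\dot\xi=-\partial_xp$. The conserved quantity $p(x,\xi)=|u|^2/4$ is positive, because $x(1)\neq x_0$. Denote it by $t_0^2$, with $t_0>0$. By homogeneity, $t\mapsto(x(t/t_0),\xi(t/t_0)/t_0)$ is the required trajectory.
\end{proof}

\subsubsection{Wave packets}

The next lemma is standard for elliptic operators, its first part being a form of Egorov's theorem. We prove it in order to show that neither ellipticity nor bounds at infinity are needed.

\begin{lemma}[Localization in space and in the spectrum]\label{lem:micro}
Let $U\subset\R^{2n}$ be compact and let $c\in C_c^\infty(\R^{2n})$ be supported in $U$.
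\begin{enumerate}[(i)]
 \item\label{it:m1} If $\Phi_t$ is defined on $U$ for $0\leq t\leq t_1$, then uniformly for these $t$,
 \[
  \mathbf 1_{\R^n\setminus\pi\Phi_t(U)}\,e^{-itP/h}\Op_h(c)=O(h^\infty).
 \]
 \item\label{it:m2} Assume that $|p-1|<\delta$ on $U$, and let $E$ be the spectral projection of $P$ to $\{\lambda\,;\,|\lambda-1|\geq2\delta\}$. Then
 \[
  E(1+L)\Op_h(c)=O(h^\infty).
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:m1}: The set $U'=\bigcup_{0\leq t\leq t_1}\Phi_t(U)$ is compact. Choose $\vartheta\in C_c^\infty(\R^n)$ equal to one near $\pi(U')$, and fix $k\in\N$. Let $b$ be smooth and supported in $U'$. By \ref{S2}, $\Op_h(b)\vartheta=\Op_h(b)+O(h^\infty)$. The operator $\vartheta P$ has compactly supported coefficients, so \ref{S2} also applies to $\Op_h(b)\vartheta P$. Comparing with \eqref{eq:leibniz}, we find on $H^2_X$ that
\[
 \frac ih[P,\Op_h(b)\vartheta]=\Op_h\Big(H_pb+\sum_{l=1}^{k-1}h^lD_lb\Big)+O(h^k),
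\]
where the $D_l$ are differential operators on $\R^{2n}$ and the remainder is bounded in the $L^2$ operator norm. Solve successively
\[
 (\partial_t+H_p)c_l=-\sum_{j=1}^lD_jc_{l-j},\qquad 0\leq l<k,
\]
with $c_0(0)=c$ and $c_l(0)=0$ for $l\geq1$. Integration along the flow gives smooth solutions with $\supp c_l(t)\subset\Phi_t(U)$. The operators $Q(t)=\sum_{l<k}h^l\Op_h(c_l(t))\vartheta$ then satisfy
\[
 \partial_tQ+\frac ih[P,Q]=O(h^k).
\]
Differentiating $\langle Q(t)e^{-itP/h}u,e^{-itP/h}v\rangle$ for $u,v\in H^2_X$ and integrating in $t$, we obtain
\[
 e^{-itP/h}Q(0)=Q(t)e^{-itP/h}+O(h^k).
\]
Here $Q(0)=\Op_h(c)+O(h^\infty)$, and every function in the range of $Q(t)$ is supported in $\pi\Phi_t(U)$. As $k$ was arbitrary, \ref{it:m1} follows.

\ref{it:m2}: Choose $b\in C_c^\infty(\R^{2n})$ with $b=p-1$ near $U$ and $|b|\leq\delta$. We show by induction on $k$ that $E\Op_h(c')=O(h^k)$ for every smooth $c'$ supported in $U$. For $k=0$ this is \ref{S1}. Suppose that it holds for some $k$. By \eqref{eq:leibniz} and \ref{S2},
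\[
 (P-1)\Op_h(c')=\Op_h(c')\Op_h(b)+\sum_{l=1}^kh^l\Op_h(c'_l)+O(h^{k+1}),
\]
with all $c'_l$ supported in $U$. Apply $E$, and use that $|P-1|\geq2\delta$ on its range. Together with \ref{S1} and the induction hypothesis this gives
\[
 2\delta\|E\Op_h(c')\|\leq(\delta+O(h))\|E\Op_h(c')\|+O(h^{k+1}).
\]
For small $h$ the first term on the right is absorbed, which completes the induction. The factor $1+L=1+h^{-2}P$ is inserted by means of \eqref{eq:leibniz}.
\end{proof}

\subsubsection{From short to long times}

By \eqref{eq:asymp}, the operator $\theta(i\tau\sqrt L)$ acts at high frequencies like the half-wave group $e^{-i\tau\sqrt L}$, up to an elliptic factor. For small $\tau$, its action outside $W$ can be produced by an exterior value.

\begin{lemma}[Short times]\label{lem:short}
Let $S\subset W$ be compact. There are $r,C>0$ and a compact set $S'\subset W$ with the following property. If $g\in H^2_X$ is supported in $S$ and $k\in C([-r,r])$, then
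\[
 \int_{-r}^rk(\tau)\,\theta(i\tau\sqrt L)g\,d\tau=G+L^sF,
\]
where $G\in L^2(\R^n)$ and $F\in H^2_X$ are supported in $S'$, and
\[
 \|F\|_{H^2_X}\leq C\sup|k|\,\|g\|_{H^2_X}.
\]
\end{lemma}

\begin{proof}
Take $r$ and $S'$ from Lemma~\ref{lem:speed} with $D=W$. Let $|\tau|\leq r$ and $\nu>-1/2$. By \eqref{eq:poisson}, the function $j_\nu(\tau\sqrt L)g$ is supported in $S'$, depends continuously on $\tau$ in $H^2_X$, and has norm at most $C\|g\|_{H^2_X}$ in this space. By \eqref{eq:recurrence} and the locality of $L$, the function $j_{-s}(\tau\sqrt L)g$ is also supported in $S'$, and it is continuous in $\tau$ with values in $L^2(\R^n)$. Finally, \eqref{eq:split} gives
\[
 \theta(i\tau\sqrt L)g=2^{s-1}\Gamma(s)j_{-s}(\tau\sqrt L)g+2^{-s-1}\Gamma(-s)(i\tau)^{2s}L^sj_s(\tau\sqrt L)g .
\]
Multiply by $k(\tau)$ and integrate.
\end{proof}

We reach long times by analytic continuation in $\tau$. It is important that the approximating multiplier grows only polynomially at the frequencies where it is a poor approximation. The reason is that for smooth coefficients the spectral tails of a wave packet are only known to be $O(h^\infty)$.

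\begin{lemma}[Long times]\label{lem:long}
Let $T,r>0$. There is $C>0$ such that for every integer $N\geq1$ one can find $k_N\in C([-r,r])$ with $|k_N|\leq e^{CN}$ for which
\[
 m_N(\omega)=\int_{-r}^rk_N(\tau)\theta(i\tau\omega)\,d\tau
\]
satisfies, for all $\omega\geq0$,
\begin{align}
 |m_N(\omega)|&\leq CN(1+\omega),\label{eq:mbound}\\
 |m_N(\omega)-\theta(-iT\omega)|&\leq C2^{-N}e^{T\omega}.\label{eq:mapprox}
\end{align}
\end{lemma}

\begin{proof}
Put $d=T/4$ and $y_0=d-iT$. Let $D_1\subset D_2\subset D_3$ be the closed discs with centre $y_0$ and radii $d/2$, $d$ and $2d$. For a function $V$ that is holomorphic near $y_0$ set
\[
 \mathcal T_NV=\sum_{l=0}^N\frac{(-d)^l}{l!}V^{(l)}(y_0).
\]
This is the value at $-iT$ of the Taylor polynomial of $V$. Cauchy's estimates give
\begin{equation}\label{eq:taylor}
 \begin{gathered}
 |\mathcal T_NV|\leq2^{N+1}\sup_{D_1}|V|,\qquad|\mathcal T_NV|\leq(N+1)\sup_{D_2}|V|,\\
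 |\mathcal T_NV-V(-iT)|\leq2^{-N}\sup_{D_3}|V|,
 \end{gathered}
\end{equation}
whenever $V$ is holomorphic near the disc in question.

Let $V_\omega(y)=\theta(y\omega)$. We have $D_2\subset\{\re y\geq0\}$ and $D_3\subset\{\re y\geq-d,\ \im y<0\}$. Thus \eqref{eq:thetabound} and \eqref{eq:taylor} show that \eqref{eq:mbound} and \eqref{eq:mapprox} hold with $\mathcal T_NV_\omega$ in place of $m_N(\omega)$. It is therefore enough to find $k_N$ such that
\begin{equation}\label{eq:goal}
 |m_N(\omega)-\mathcal T_NV_\omega|\leq C2^{-N}(1+\omega).
\end{equation}

There is $c_0>0$ with $\re\frac1{y+\epsilon}\geq c_0$ for all $y\in D_1$ and $0\leq\epsilon\leq1$. Fix $\epsilon=\min(1,c_0r^2/2)$. Then $\re\frac1{i\tau+\epsilon}=\frac{\epsilon}{\epsilon^2+\tau^2}$ is at most $1/\epsilon$ for all real $\tau$, and at most $c_0/2$ for $|\tau|\geq r$. Let $A=4N/c_0$. The function
\[
 y\mapsto V_\omega(y)(1+y)^{-2}e^{A/(y+\epsilon)}
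\]
is holomorphic in $\{\re y>0\}$ and continuous up to the boundary, and by \eqref{eq:thetabound} it is $O(|y|^{-1})$ at infinity. Cauchy's formula for the half-plane yields, for $\re y>0$,
\[
 V_\omega(y)=\int_\R\mathcal K(y,\tau)\theta(i\tau\omega)\,d\tau,
\]
where
\[
 \mathcal K(y,\tau)=\frac1{2\pi(y-i\tau)}\Big(\frac{1+y}{1+i\tau}\Big)^2\exp\Big(\frac A{i\tau+\epsilon}-\frac A{y+\epsilon}\Big).
\]
For $y\in D_1$ we have $|\mathcal K(y,\tau)|\leq Ce^{A/\epsilon}$ for all $\tau$, and
\[
 |\mathcal K(y,\tau)|\leq Ce^{-2N}(1+|\tau|)^{-3}\quad\text{for }|\tau|\geq r .
\]
By \eqref{eq:thetabound}, the part $R_\omega(y)$ of the integral over $|\tau|\geq r$ is holomorphic in $\{\re y>0\}$ and bounded on $D_1$ by $Ce^{-2N}(1+\omega)$.

Now define $k_N(\tau)=\mathcal T_N\mathcal K(\cdot,\tau)$. The first estimate in \eqref{eq:taylor} gives $|k_N|\leq e^{CN}$ and
\[
 |m_N(\omega)-\mathcal T_NV_\omega|=|\mathcal T_NR_\omega|\leq C2^Ne^{-2N}(1+\omega).
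\]
Since $e^2>4$, this proves \eqref{eq:goal}.
\end{proof}

\subsubsection{Construction of the exterior values}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
By compactness it suffices to treat all $z$ in a small ball around a given point $x_0\in Z$. All estimates below are uniform for such $z$.

\emph{Step 1: Choice of parameters.} Take $\xi_0$ and $t_0$ from Lemma~\ref{lem:rays}, and put $T=2t_0$. Let $W_0\Subset W$ be an open ball containing $\pi\Phi_{t_0}(x_0,\xi_0)$. By continuity of the flow there are $0<\sigma<t_0$ and $\epsilon>0$ such that $\Phi_t$ is defined on
\[
 U=\overline{B_{3\epsilon}(x_0)}\times\overline{B_{3\epsilon}(\xi_0)}
\]
for $0\leq t\leq t_0+\sigma$, and $\pi\Phi_t(U)\subset W_0$ for $|t-t_0|\leq\sigma$. Choose $0<\delta<1/8$ such that
\begin{equation}\label{eq:delta}
 |t_0\lambda^{-1/2}-t_0|\leq\sigma/2\quad\text{for }|\lambda-1|\leq3\delta,
\end{equation}
and then decrease $\epsilon$ so that $|p-1|<\delta$ on $U$. Fix $\chi\in C_c^\infty((1-3\delta,1+3\delta))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[1-2\delta,1+2\delta]$.

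\emph{Step 2: The wave packet.} Let $\phi$ be a Schwartz function with $\|\phi\|=1$ and $\supp\widehat\phi\subset B_\epsilon(0)$. Let $\zeta\in C_c^\infty(B_1(0))$ be equal to one near the origin. For $z\in B_\epsilon(x_0)$ set
\[
 b(x)=h^{-n/2}e^{i\xi_0\cdot(x-z)/h}\phi\Big(\frac{x-z}h\Big),\qquad a(x)=n_h\,\zeta\Big(\frac{x-z}{h^\gamma}\Big)b(x),
\]
where $n_h>0$ is chosen so that $\|a\|=1$. Since $\gamma<1$, we have $n_h=1+O(h^\infty)$, and \ref{it:c1} holds.

Let $c(x,\xi)=c_1(x)c_2(\xi)$ be smooth and supported in $U$, with $c_1=1$ on $B_{2\epsilon}(x_0)$ and $c_2=1$ on $B_{2\epsilon}(\xi_0)$. Then $\Op_h(c)b=c_1b$. The difference $a-c_1b$ is supported in a fixed compact set, and it is uniformly $O(h^\infty)$ together with all its derivatives. Hence
\[
 \|a-\Op_h(c)b\|_{H^2_X}=O(h^\infty).
\]
As $\|b\|=1$, Lemma~\ref{lem:micro} gives
\begin{align}
 \|e^{-itP/h}a\|_{L^2(\R^n\setminus W_0)}&=O(h^\infty)\quad\text{for }|t-t_0|\leq\sigma,\label{eq:space}\\
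 \|a-\chi(P)a\|_{H^2_X}&=O(h^\infty).\label{eq:spectrum}
\end{align}
On the range of $\chi(P)$ we have $\frac1{2h}\leq\sqrt L\leq\frac2h$. Thus \eqref{eq:spectrum} implies \ref{it:c2}.

\emph{Step 3: Transport to the measurement set.} For small $h$ we may define, by \eqref{eq:asymp},
\[
 \mu_h(\lambda)=\frac{\chi(\lambda)(\lambda/h^2)^s}{\theta(-iT\sqrt\lambda/h)}=h^{-s-1/2}\psi_h(\lambda)e^{-iT\sqrt\lambda/h},
\]
where
\[
 \psi_h(\lambda)=\frac{\chi(\lambda)\lambda^s(-iT\sqrt\lambda)^{1/2-s}}{\Theta(-iT\sqrt\lambda/h)} .
\]
The denominator of $\psi_h$ is holomorphic in the complex disc $|\lambda-1|<1/2$ and converges there uniformly to $\sqrt{\pi/2}$ as $h\to0$. By Cauchy's estimates, $\psi_h$ is bounded in $C_c^\infty(\R)$.

Put $v=\mu_h(P)a$. Then $\|v\|_{H^2_X}\leq Ch^{-4}$, and by \eqref{eq:spectrum},
\begin{equation}\label{eq:back}
 \theta(-iT\sqrt L)v=L^s\chi(P)a=L^sa+O(h^\infty).
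\end{equation}
We claim that $v$ is concentrated in $W_0$. By Fourier inversion,
\[
 v=\int_\R\widetilde\mu_h(t)\,e^{-itP/h}a\,dt,\qquad
 \widetilde\mu_h(t)=\frac{h^{-s-3/2}}{2\pi}\int\psi_h(\lambda)e^{i(t\lambda-T\sqrt\lambda)/h}\,d\lambda .
\]
We have $|\widetilde\mu_h|\leq Ch^{-3}$. The $\lambda$-derivative of the phase is $t-t_0\lambda^{-1/2}$, and its higher derivatives do not depend on $t$. If $|t-t_0|\geq\sigma$, then \eqref{eq:delta} shows that $|t-t_0\lambda^{-1/2}|\geq|t-t_0|/2$ on $\supp\chi$. Repeated integration by parts gives
\[
 |\widetilde\mu_h(t)|\leq C_kh^{k-3}|t-t_0|^{-k}\quad\text{for }|t-t_0|\geq\sigma\text{ and }k\in\N .
\]
Together with \eqref{eq:space}, this proves $\|v\|_{L^2(\R^n\setminus W_0)}=O(h^\infty)$.

Fix $\eta\in C_c^\infty(W)$ with $\eta=1$ on $W_0$, and set $g=\eta v$. Then $\|v-g\|=O(h^\infty)$, and $\|g\|_{H^2_X}\leq Ch^{-4}$ by \ref{F1}. Therefore
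\begin{equation}\label{eq:cut}
 \|v-g\|_{H^1_X}^2\leq\|v-g\|_{H^2_X}\|v-g\|=O(h^\infty).
\end{equation}

\emph{Step 4: The exterior value.} Let $r$ be given by Lemma~\ref{lem:short} for $S=\supp\eta$. Apply Lemma~\ref{lem:long} with this $r$ and $N=\lceil4T/h\rceil$. By \eqref{eq:mbound} and \eqref{eq:cut},
\[
 \|m_N(\sqrt L)(v-g)\|\leq CN\|v-g\|_{H^1_X}=O(h^\infty).
\]
On the spectral support of $v$ we have $\sqrt L\leq2/h$. Since $e^2<2^4$, the estimate \eqref{eq:mapprox} yields
\[
 \|m_N(\sqrt L)v-\theta(-iT\sqrt L)v\|\leq C2^{-4T/h}e^{2T/h}\|v\|=O(h^\infty).
\]
Combining these two bounds with \eqref{eq:back} and Lemma~\ref{lem:short}, we arrive at
\[
 L^sa=m_N(\sqrt L)g+O(h^\infty)=G+L^sF+O(h^\infty),
\]
where $F$ and $G$ have compact support in $W$ and $\|F\|_{H^2_X}\leq e^{C/h}$. If $\varphi\in H^s_X$ vanishes in $W$, then $\langle G,\varphi\rangle=0$, and so
\[
 |B_0(a-F,\varphi)|=|\langle L^s(a-F),\varphi\rangle|\leq O(h^\infty)\|\varphi\| .
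\]
By \ref{F2} there is $f\in C_c^\infty(W)$ with $\|f+F\|_{H^s_X}\leq h$. This function satisfies \ref{it:c3} and \ref{it:c4}.
\end{proof}

\subsection{Reconstruction and uniqueness}\label{sec:unique}

We first estimate the residual in Lemma~\ref{lem:energy}. Let $a$ and $f$ be as in Theorem~\ref{thm:conc}, where $W\subset\Omega_e$, the point $z$ is a Lebesgue point of $q$, and $B_{h^\gamma}(z)\subset\Omega$. Then $a\in C_c^\infty(\Omega)$. Every $\varphi\in\Ht(\Omega)$ vanishes in $W$ and satisfies
\[
 B_q(a+f,\varphi)=B_0(a+f,\varphi)+q(z)\langle a,\varphi\rangle+\langle(q-q(z))a,\varphi\rangle .
\]
Properties \ref{it:c2} and \ref{it:c3} of Theorem~\ref{thm:conc} therefore give
\begin{equation}\label{eq:residual}
 \mathcal R\leq Ch+Ch^s\|q\|_{L^\infty(\Omega)}+\|(q-q(z))a\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Apply Theorem~\ref{thm:conc} with $Z=\{z\}$ and $\gamma=1/2$. Denote the resulting functions by $a_h$ and $f_h$, and set
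\[
 e_h=B_0(a_h+f_h,a_h+f_h).
\]

Suppose first that $z\in\Omega$ is a Lebesgue point of $q$. By Theorem~\ref{thm:conc}\,\ref{it:c1}, the probability densities $|a_h|^2$ are dominated by dilates of one integrable, radially decreasing function centred at $z$. Hence
\[
 \int_\Omega|q-q(z)|\,|a_h|^2dx\to0 .
\]
Since $q$ is bounded, it follows that $\int_\Omega q|a_h|^2dx\to q(z)$ and $\|(q-q(z))a_h\|\to0$. Thus $\mathcal R\to0$ by \eqref{eq:residual}, and Lemma~\ref{lem:energy}\,\ref{it:en1} gives $\langle\Lambda_qf_h,f_h\rangle-e_h\to q(z)$.

Suppose now that $z\notin\overline\Omega$. For small $h$, all $a_h$ are supported in one compact subset of $D=\R^n\setminus(\overline\Omega\cup\overline W)$. Let $r$ be given by Lemma~\ref{lem:speed} for these sets. We use the identity
\[
 \omega^{2s}=C_s\int_0^\infty(1-\cos t\omega)\,t^{-1-2s}\,dt,\qquad\omega\geq0 .
\]
For $\varphi\in\Ht(\Omega)$ it yields
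\[
 |B_0(a_h,\varphi)|=C_s\Big|\int_r^\infty\langle\cos(t\sqrt L)a_h,\varphi\rangle\,t^{-1-2s}\,dt\Big|\leq C\|\varphi\| .
\]
By Theorem~\ref{thm:conc}\,\ref{it:c3}, the functionals $B_q(f_h,\cdot)=B_0(f_h,\cdot)$ are thus uniformly bounded on $\Ht(\Omega)$. Lemma~\ref{lem:energy}\,\ref{it:en1} with $a=0$ shows that $\langle\Lambda_qf_h,f_h\rangle=B_0(f_h,f_h)+O(1)$. Since $a_h$ vanishes in $W$, properties \ref{it:c2} and \ref{it:c3} of Theorem~\ref{thm:conc} give
\[
 \begin{split}
 B_0(f_h,f_h)-e_h&=B_0(a_h,a_h)-2\re B_0(a_h+f_h,a_h)\\
 &\geq C^{-1}h^{-2s}-Ch^{1-s},
 \end{split}
\]
which tends to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, \ref{it:data}$\Rightarrow$\ref{it:pot}]
Almost every $z\in\Omega\cap\Orb(W)$ is a Lebesgue point of both potentials, and no point of $\Omega$ lies in $\overline W$. The functions $f_h$ and the numbers $e_h$ in Theorem~\ref{thm:recon} do not depend on the potential. Hence $q_1(z)=q_2(z)$.
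\end{proof}

\begin{remark}
The data also determine $\overline\Omega\cap\Orb(W)$. Indeed, suppose that $(\Omega_1,q_1)$ and $(\Omega_2,q_2)$ have the same DN map on a common measurement set $W$. If the open set $(\Omega_1\cap\Orb(W))\setminus\overline{\Omega_2}$ were nonempty, it would contain a Lebesgue point of $q_1$. At that point the limit in Theorem~\ref{thm:recon} would be both finite and infinite. The claim follows by symmetry and because $\Orb(W)$ is open.
\end{remark}

\subsection{Stability}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $q=q_1-q_2$, $d=\|q\|_{L^\infty(\Omega)}$ and $\varepsilon=\|\Lambda_{q_1}-\Lambda_{q_2}\|_W$. We use Theorem~\ref{thm:conc} with the given set $Z$ and $\gamma=1/2$ in case \ref{it:compact}, and with $Z=\overline\Omega$ and $\gamma=\beta/\alpha$ in case \ref{it:lip}. Constants may now depend on $M$.

Let $z\in Z$ satisfy $B_{h^\gamma}(z)\subset\Omega$, and let $a$ and $f$ be the corresponding functions. The pointwise bound on $a$ and the H\"older continuity of the potentials give
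\[
 \|(q_j-q_j(z))a\|\leq Ch^\alpha,\qquad\Big|\int_\Omega q|a|^2dx-q(z)\Big|\leq Ch^\alpha .
\]
Let $u_j$ be the solution with potential $q_j$ and exterior value $f$. By \eqref{eq:residual} and Lemma~\ref{lem:energy}\,\ref{it:en1},
\[
 \|u_j-a\|_{L^2(\Omega)}\leq C(h^s+h^\alpha).
\]
Hence there is $h_1>0$, depending on the potentials only as stated in the theorem, such that
\[
 \big\|u_1\overline{u_2}-|a|^2\big\|_{L^1(\Omega)}\leq\frac12\quad\text{for }h\leq h_1 .
\]
Lemma~\ref{lem:energy}\,\ref{it:en2} and Theorem~\ref{thm:conc}\,\ref{it:c4} now yield, with a constant $C_1>0$,
\begin{equation}\label{eq:pointwise}
 |q(z)|\leq Ch^\alpha+\varepsilon e^{C_1/h}+\frac d2 .
\end{equation}

We decrease $h_1$ if necessary. In case \ref{it:compact}, the estimate \eqref{eq:pointwise} then holds for all $z\in Z$. In case \ref{it:lip}, the uniform interior cone condition shows that every $x\in\Omega$ lies within distance $Ch^\gamma$ of a point $z$ with $B_{h^\gamma}(z)\subset\Omega$. For this point, $|q(x)-q(z)|\leq Ch^{\alpha\gamma}=Ch^\beta$. In both cases we take the supremum and absorb $d/2$ to obtain
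\[
 d\leq Ch^\beta+2\varepsilon e^{C_1/h},\qquad0<h\leq h_1 .
\]
If $\varepsilon=0$, let $h\to0$. If $0<\varepsilon\leq e^{-2C_1/h_1}$, choose $h=2C_1/|\log\varepsilon|$, which gives $d\leq C|\log\varepsilon|^{-\beta}+2\varepsilon^{1/2}$ and hence the claim. For larger $\varepsilon$ the claim follows from $d\leq2M$.
\end{proof}

\subsection{Non-uniqueness}\label{sec:nonunique}

It remains to show that the data carry no information on $q$ outside $\Orb(W)$.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $\Pi$ be multiplication by the indicator function of $\Orb(W)$. Then $\Pi$ commutes with $L^{s/2}$ and maps $\Ht(\Omega)$ into itself.
\end{lemma}

\begin{proof}
Write $\Orb=\Orb(W)$. By \eqref{eq:complete}, the flow $e^{tX_j}$ exists for all $t\in\R$. It maps $\Orb$ onto itself, because horizontal curves can be concatenated and reparametrized. For $\varphi\in C_c^\infty(\R^n)$ we therefore have
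\[
 \int_\Orb\operatorname{div}(\varphi X_j)\,dx=\frac d{dt}\Big|_{t=0}\int_{e^{tX_j}(\Orb)}\varphi\,dx=0 .
\]
This means that $X_j\mathbf 1_\Orb=0$ in the sense of distributions. Thus $X_j\Pi u=\Pi X_ju$ for $u\in C_c^\infty(\R^n)$, and $\Pi u\in H^1_X$ by \ref{F2}. By density, $\Pi$ is bounded on $H^1_X$ and
\[
 \sum_j\langle X_j\Pi u,X_jv\rangle=\sum_j\langle X_ju,X_j\Pi v\rangle,\qquad u,v\in H^1_X .
\]
Hence $\Pi$ commutes with $L$ and with all functions of $L$. In particular, it is bounded on $H^s_X$. If $u\in C_c^\infty(\Omega)$, then $\Pi u\in\Ht(\Omega)$ by \ref{F2}, and the last assertion follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, \ref{it:pot}$\Rightarrow$\ref{it:data}]
Let $f\in C_c^\infty(W)$ and let $u$ solve \eqref{eq:problem} with potential $q_1$. Since $\Pi f=f$, Lemma~\ref{lem:decouple} gives $\Pi u-f\in\Ht(\Omega)$ and
\[
 B_{q_1}(\Pi u,\varphi)=B_{q_1}(u,\Pi\varphi)=0\quad\text{for all }\varphi\in\Ht(\Omega).
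\]
By uniqueness $u=\Pi u$, so $u$ vanishes a.e. outside $\Orb(W)$. As $q_1=q_2$ a.e. in $\Omega\cap\Orb(W)$, we get $B_{q_1}(u,\cdot)=B_{q_2}(u,\cdot)$ on $H^s_X$. Consequently $u$ is also the solution for $q_2$, and $\Lambda_{q_1}f|_W=\Lambda_{q_2}f|_W$.
\end{proof}

\begin{thebibliography}{FGKU25}

\bibitem[ABB20]{ABB20} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem[Agr09]{Agr09} A.~Agrachev, Any sub-Riemannian metric has points of smoothness, \emph{Dokl. Math.} 79 (2009), 45--47.

\bibitem[Aiz93]{Aiz93} L.~Aizenberg, \emph{Carleman's Formulas in Complex Analysis}, Kluwer, 1993.

\bibitem[Bah86]{Bah86} H.~Bahouri, Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es'', \emph{Ann. Inst. Fourier} 36 (1986), no.~4, 137--155.

\bibitem[BZ23]{BZ23} N.~Burq and C.~Zuily, Domains of dependence for subelliptic wave equations and unique continuation for fractional powers of H\"ormander's operators, arXiv:2309.05992.

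\bibitem[CdHS24]{CdHS24} G.~Covi, M.~de Hoop and M.~Salo, Geometrical optics for the fractional Helmholtz equation and applications to inverse problems, arXiv:2412.14698.

\bibitem[CRZ22]{CRZ22} G.~Covi, J.~Railo and P.~Zimmermann, The global inverse fractional conductivity problem, arXiv:2204.04325.

\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem[Dai26]{Dai26} N.~S.~Dairbekov, The fractional Calder\'on problem for the Heisenberg sub-Laplacian, arXiv:2612.14369.

\bibitem[FGKU25]{FGKU25} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk and G.~Uhlmann, Fractional anisotropic Calder\'on problem on closed Riemannian manifolds, \emph{J. Differential Geom.} 131 (2025), 401--414.

\bibitem[FKU26]{FKU26} A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, Fractional Calder\'on problem with a potential, arXiv:2610.06766.

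\bibitem[Fri44]{Fri44} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem[GLX17]{GLX17} T.~Ghosh, Y.-H.~Lin and J.~Xiao, The Calder\'on problem for variable coefficients nonlocal elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017), 1923--1961.

\bibitem[GRSU20]{GRSU20} T.~Ghosh, A.~R\"uland, M.~Salo and G.~Uhlmann, Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement, \emph{J. Funct. Anal.} 279 (2020), 108505.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[HL19]{HL19} B.~Harrach and Y.-H.~Lin, Monotonicity-based inversion of the fractional Schr\"odinger equation I. Positive potentials, \emph{SIAM J. Math. Anal.} 51 (2019), 3092--3111.

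\bibitem[H\"or67]{Hor67} L.~H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem[KST15]{KST15} M.~Kemppainen, P.~Sj\"ogren and J.~L.~Torrea, Wave extension problem for the fractional Laplacian, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 4905--4929.

\bibitem[Let23]{Let23} C.~Letrouit, Subelliptic wave equations are never observable, \emph{Anal. PDE} 16 (2023); arXiv:2002.01259.

\bibitem[LL22]{LL22} C.~Laurent and M.~L\'eautaud, Tunneling estimates and approximate controllability for hypoelliptic equations, \emph{Mem. Amer. Math. Soc.} 276 (2022); arXiv:1703.10797.

\bibitem[RS18]{RS18} A.~R\"uland and M.~Salo, Exponential instability in the fractional Calder\'on problem, \emph{Inverse Problems} 34 (2018), 045003.

\bibitem[RS20]{RS20} A.~R\"uland and M.~Salo, The fractional Calder\'on problem: low regularity and stability, \emph{Nonlinear Anal.} 193 (2020), 111529.

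\bibitem[RT05]{RT05} L.~Rifford and E.~Tr\'elat, Morse--Sard type results in sub-Riemannian geometry, \emph{Math. Ann.} 332 (2005), 145--159.

\bibitem[R\"ul23]{Rul23} A.~R\"uland, Revisiting the anisotropic fractional Calder\'on problem using the Caffarelli--Silvestre extension, arXiv:2309.00858.

\bibitem[ST10]{ST10} P.~R.~Stinga and J.~L.~Torrea, Extension problem and Harnack's inequality for some fractional operators, \emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.

\bibitem[Wat44]{Wat44} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Zim23]{Zim23} P.~Zimmermann, Inverse problem for a nonlocal diffuse optical tomography equation, \emph{Inverse Problems} 39 (2023), 094001.

\bibitem[Zwo12]{Zwo12} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

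\end{thebibliography}

\end{document}
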